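\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\evec}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ri}{ri}
\allowdisplaybreaks[1]

\begin{document}

\title[Existence of bi-infinite polymers]{Existence of bi-infinite polymer Gibbs measures\\ in dimensions three and higher}
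\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the directed nearest-neighbor polymer on $\Z^d$, $d\ge3$, can have nontrivial bi-infinite Gibbs measures in a bounded, stationary, mixing environment. Any such environment, an i.i.d.\ one included, can be altered on a set of arbitrarily small density so that it remains bounded and mixing and almost surely carries bi-infinite polymers. Their directions are random and dense in a prescribed window, on which the limiting free energy is a prescribed strictly concave $C^2$ function. There are also examples with all weights in $[1,1+\e]$. The proof pins polymers to a family of skew lines that comes from a division algebra, and controls tunneling between the lines with an inequality of Hardy type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Directed polymers}
Attach a positive weight $Y_x$ to each vertex of $\Z^d$. The {\it directed polymer} between two vertices is a random path with steps $\evec_1,\dotsc,\evec_d$, chosen with probability proportional to the product of the weights it visits. Huse and Henley \cite{HH} proposed the model to describe a domain wall in a disordered ferromagnet, and \cite{Com} surveys its mathematical theory.

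The point-to-point distributions are consistent under conditioning, and so one can ask for the Gibbs measures they define on infinite paths. Semi-infinite Gibbs measures, whose paths start at a given vertex, always exist. They have been studied in weak disorder \cite{CY}, in the inverse-gamma model \cite{GRSY}, and in general planar models \cite{BL,JR}. Much of this theory does not need independent weights. Groathouse, Janjigian and Rassoul-Agha \cite{GJR} construct Busemann functions and Gibbs measures for ergodic potentials in all dimensions. Janjigian, Rassoul-Agha and Sepp\"al\"ainen \cite{JRS} describe the extreme semi-infinite measures for ergodic weights in the plane.

\subsection{Bi-infinite polymers}
A bi-infinite Gibbs measure has no root. It can exist only if the polymer between two very distant points returns to a fixed bounded region with probability that does not tend to zero. Paths parallel to a coordinate axis do so for the trivial reason that they have no competitors.

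The results on nontrivial measures have been negative. For i.i.d.\ planar weights with a regular free energy, Janjigian and Rassoul-Agha \cite[Theorem 3.13]{JR} excluded each {\it fixed} direction. The difficulty lies in {\it random} directions, of which there are uncountably many to consider. Busani and Sepp\"al\"ainen \cite{BS} excluded all directions at once in the planar inverse-gamma polymer, with the help of its exact solvability. At zero temperature, bi-infinite geodesics have been ruled out in planar exponential last-passage percolation \cite{BBS,BHS}, and a proof for planar i.i.d.\ first-passage percolation was recently released \cite{OAI}. In general dimension, Alexander \cite{Ale} rules them out under unproved hypotheses on curvature and fluctuations. Behind these results is Newman's heuristic \cite{ADH}, which predicts non-existence whenever paths are superdiffusive.

It is natural to ask whether the phenomenon is soft at positive temperature. At zero temperature it is not, because with constant weights every path is a geodesic. But that example disappears as soon as the temperature is positive. A polymer fluctuates even without disorder, and if one tries to hold it in an attractive channel, stationarity supplies infinitely many other channels into which it can tunnel. To our knowledge, no stationary environment on $\Z^d$ was known to have a nontrivial bi-infinite Gibbs measure.

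\subsection{Existence of bi-infinite polymers}
In this paper we construct such environments in every dimension $d\ge3$. They are bounded and mixing, and they can be made to agree with a given i.i.d.\ environment outside a set of density $\e$. The bi-infinite polymers occur in a dense set of random directions in a window where the free energy is $C^2$ with nonvanishing curvature. Thus the scenario that \cite{BS} eliminates for inverse-gamma weights in the plane does occur in higher dimensions. Boundedness, mixing and curvature together are not enough to prevent it.

The proof has three ingredients.
\begin{enumerate}[(i)]\itemsep=3pt
\item A family of lines in $\R^d$ of positive density, in which two lines at angle $\delta$ stay at distance at least of order $N/\delta$. Here $N$ is a large parameter. The family comes from a lattice of matrices on which the determinant is bounded away from zero.
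\item A choice of weights along each line that turns the returns of the polymer to that line into a Markov chain. All lines are tuned simultaneously, each against its own supporting hyperplane of the target free energy.
\item An inequality of Hardy type, Lemma \ref{lm:hardy}. A polymer can follow a line at angle $\delta$ from its own for time $\delta^{-2}$ at bounded cost, and this produces an entropy that diverges as $\delta\to0$. The inequality shows that the cost of reaching such lines outweighs that entropy.
\end{enumerate}

Several ideas here have precedents. Designing a stationary environment out of highways goes back to H\"aggstr\"om and Meester \cite{HM}, and Alexander and Berger \cite{AB} used it to produce unusual geodesics. These zero-temperature constructions do not have to contend with entropy. Kallenberg \cite{Kal} built a stationary line process from a lattice of positions and velocities. Packings of positive density by pairwise nonparallel cylinders were found by Kuperberg \cite{Kup}. Matrix lattices with nonvanishing determinant are classical, and are familiar also from coding theory \cite{BRV}. Item (ii) adapts the renewal description of pinning models \cite{Gia}, and mixing is obtained with a skew product in the spirit of \cite{Mei}.

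The limits of the result are as follows. The weights we construct are dependent, and they are tuned to one temperature. We do not decide the question for i.i.d.\ weights and nearest-neighbor steps, where non-existence is expected. The construction has no planar version, since nonparallel lines in the plane meet. As a complement we show that i.i.d.\ inverse-gamma weights do admit bi-infinite polymers in $1+1$ dimensions if the steps are unbounded and lacunary.

\subsection{Organization of the paper}
Section \ref{sec:gibbs} defines the model and states the main result, Theorem \ref{thm:main}. Section \ref{sec:chan} constructs the lines and converts them into a mixing system of lattice paths, called channels. Section \ref{sec:est} contains the central estimate, Theorem \ref{thm:far}, on paths that leave a channel and visit others before they return. Section \ref{sec:pf} tunes the weights and proves the main theorem. Section \ref{sec:iid} treats unbounded steps. Appendix \ref{app:lat} supplies the matrix lattices and Appendix \ref{app:rw} a random walk estimate.

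\subsection{Notation and conventions}
The Euclidean and $\ell^1$ norms are $|x|$ and $|x|_1$. Inequalities between vectors are coordinatewise. With $\one=\evec_1+\dotsb+\evec_d$, the {\it level} of $x\in\R^d$ is $x\cdot\one$. Directions lie in the simplex $\cU=\{\xi\in\R^d_{\ge0}:\xi\cdot\one=1\}$, whose relative interior is $\ri\cU$. A {\it path} has steps in $\{\evec_1,\dotsc,\evec_d\}$ and is indexed by level. We write $x_{k:l}=(x_i)_{i=k}^l$, and $|\pi|$ is the number of steps of a finite path $\pi$.

A random field is {\it mixing} if it is stationary and its shifts $T_y$ satisfy $\P(A\cap T_y^{-1}B)\to\P(A)\P(B)$ as $|y|\to\infty$ in $\Z^d$. The constants $0<c,C<\infty$ are deterministic and can change from line to line. They never depend on the parameter $N$ of Section \ref{sec:chan}.

\section{Polymer Gibbs measures}\label{sec:gibbs}

\subsection{Directed polymers}
Given weights $Y=(Y_x)_{x\in\Z^d}$ and vertices $x\le y$ on levels $k\le l$, the partition function and the quenched polymer distribution are
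\be\label{Z}
Z_{x,y}=\sum_{x_{k:l}}\;\prod_{i=k}^{l-1}Y_{x_i}
\qquad\text{and}\qquad
Q_{x,y}(x_{k:l})=\frac1{Z_{x,y}}\prod_{i=k}^{l-1}Y_{x_i},
\ee
where $x_{k:l}$ ranges over paths from $x$ to $y$. Leaving out the last weight has no effect on $Q_{x,y}$. It gives $Z_{x,x}=1$ and $Z_{x,z}\ge Z_{x,y}Z_{y,z}$. We write $Z^\eta$ when the weights are $\eta$ instead of $Y$.

\subsection{Infinite Gibbs measures}
Let $X_n$, $n\in\Z$, be the coordinate variables on the space of bi-infinite paths.

\begin{definition}
A probability measure $\mu$ on bi-infinite paths is a {\it bi-infinite Gibbs measure} in the environment $Y$ if for every finite path $x_{k:l}$,
\be\label{gibbs}
\mu(X_{k:l}=x_{k:l})=\mu(X_k=x_k,\,X_l=x_l)\,Q_{x_k,x_l}(x_{k:l}).
\ee
It is {\it trivial} if it is supported on paths of the form $x+\Z\evec_i$.
\end{definition}

By the consistency of the distributions \eqref{Z} and martingale convergence, \eqref{gibbs} says that the conditional law of $X_{k:l}$, given $(X_i)_{i\le k}$ and $(X_i)_{i\ge l}$, is $Q_{X_k,X_l}$. This is the definition used in \cite{BS,JR}.

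\subsection{Bi-infinite Gibbs measures in mixing environments}
The data of the main theorem are a background environment $\eta$, a window $W$ of directions, and a target free energy $\Lambda$. We assume that
\be\label{ass1}
\eta=(\eta_x)_{x\in\Z^d}\text{ is mixing, with values in a compact subset of }(0,\infty),
\ee
and that
\be\label{ass2}
\begin{aligned}
&W\subset\ri\cU\text{ is compact and convex with nonempty relative interior,}\\
&\Lambda:\R^d_{\ge0}\to\R\text{ is concave, positively homogeneous, and $C^2$ near $W$,}\\
&\text{and the restriction of $\Lambda$ to $\cU$ has negative definite Hessian on $W$.}
\end{aligned}
\ee
Finally, $\Lambda$ must dominate the background: for some $m>0$,
\be\label{ass3}
\lim_{n\to\infty}\P\bigl\{\log Z^\eta_{0,y}\le\Lambda(y)-mn\ \text{ for all $y\in\Z^d_{\ge0}$ with $|y|_1=n$}\bigr\}=1 .
\ee

A suitable $\Lambda$ exists for all $\eta$ and $W$. Indeed, the number of paths from $0$ to $y$ is at most $e^{H(y)}$, where
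\be\label{H}
H(y)=-\sum_{i=1}^dy_i\log\frac{y_i}{|y|_1},
\ee
and so we can take $\Lambda(y)=H(y)+(\log\|\eta_0\|_\infty+m)|y|_1$. If $\eta$ is i.i.d.\ with limiting free energy $\Lambda^\eta$, then \eqref{ass3} holds as soon as $\inf_{\cU}(\Lambda-\Lambda^\eta)>0$. This follows from the superadditive bound $\E\log Z^\eta_{0,y}\le\Lambda^\eta(y)$ and Azuma's inequality applied level by level.

Here is the main result.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and assume \eqref{ass1}--\eqref{ass3}. Let $\e>0$ and $2\le q<\infty$. On an extension of the probability space there is an environment $Y$, with values in a compact subset of $(0,\infty)$, such that the pair $(\eta,Y)$ is mixing, $\P(Y_0\ne\eta_0)<\e$, and the following statements hold almost surely in the environment $Y$.
\begin{enumerate}[{\rm(a)}]\itemsep=3pt
\item There is a countable dense set $\Xi\subset W$, and for each $\xi\in\Xi$ a bi-infinite Gibbs measure $\mu^\xi$, such that
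\[ \mu^\xi\bigl\{X_n/n\to\xi\text{ as }n\to\pm\infty\bigr\}=1. \]
In particular, these measures are nontrivial.
\item There are pairwise disjoint bi-infinite paths $\gamma^\xi$, $\xi\in\Xi$, such that for all $n\in\Z$,
\[ \mu^\xi(X_n=\gamma^\xi_n)\ge c\qquad\text{and}\qquad E^{\mu^\xi}\bigl[\,|X_n-\gamma^\xi_n|_1^{\,q}\,\bigr]\le C. \]
\item For all $\xi\in W$ and all sequences $x_n\in\Z^d_{\ge0}$ with $x_n/n\to\xi$, we have $n^{-1}\log Z_{0,x_n}\to\Lambda(\xi)$.
\end{enumerate}
Moreover, $\P(\xi\in\Xi)=0$ for each fixed $\xi$, while the origin lies on one of the paths $\gamma^\xi$ with positive probability.
\end{theorem}

Boundedness of $\eta$ is not a real restriction, because truncation changes only a small density of weights. So every i.i.d.\ environment on $\Z^d$, $d\ge3$, can be given bi-infinite polymers by a modification of density $\e$.

Large weights are not needed either. The disorder can be both weak and sparse.

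\begin{theorem}\label{thm:weak}
For each $d\ge3$ and $\e>0$ there is a mixing environment on $\Z^d$, with $1\le Y_0\le1+\e$ and $\P(Y_0=1)>1-\e$, that almost surely has nontrivial bi-infinite Gibbs measures.
\end{theorem}

Both theorems are proved in Section \ref{sec:pf}. Until then $d\ge3$, $\eta$, $W$, $\Lambda$ and $\e$ are fixed, and constants can depend on them.

\section{A stationary system of channels}\label{sec:chan}

\subsection{Skew lines}
Let $\mathbb L$ be the space of lines $\ell(t)=x+t\xi$, $t\in\R$, where $x\cdot\one=0$ and $\xi\cdot\one=1$. Thus $\ell(t)$ lies on level $t$. We call $\xi_\ell=\xi$ the direction of $\ell$.

\begin{lemma}\label{lm:lines}
There is a constant $\kappa=\kappa(d)$ such that for each $N\ge1$ some set $\cL\subset\mathbb L$ has these two properties.
\begin{enumerate}[{\rm(i)}]\itemsep=3pt
\item For all distinct $\ell,\ell'\in\cL$ and all $t\in\R$,
\be\label{sep}
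|\ell(t)-\ell'(t)|\cdot|\xi_\ell-\xi_{\ell'}|\ge N .
\ee
\item For all $w\in\R^d$, $\xi\in\cU$ and $\delta>0$ there is $\ell\in\cL$ such that $|\xi_\ell-\xi|\le\delta$ and $|\ell(w\cdot\one)-w|\le\kappa N/\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D=d-1\ge2$ and identify level $0$ isometrically with $\R^D$. Lemma \ref{lm:lat} gives a lattice $\cO$ of full rank in the Euclidean space of real $D\times D$ matrices, such that $|\det a|\ge1$ for all nonzero $a\in\cO$. Denote the columns of $a$ by $a^1,\dotsc,a^D$.

For $g\in SL_D(\R)$ the lattice $\cO g$ has the same covolume as $\cO$, and by Hadamard's inequality its nonzero elements have norm at least $1$. Minkowski's second theorem \cite{Cas} then bounds all its successive minima uniformly in $g$. Hence there is $\rho<\infty$ such that
\be\label{cover}
\text{for every $g\in SL_D(\R)$, every matrix is within distance $\rho$ of $\cO g$.}
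\ee
Let $K=N(2\rho)^{D-2}$, and let $\cL$ consist of the lines
\[
\ell_a(t)=Ka^1+t(a^2+\one/d),\qquad a\in\cO\ \text{ with }\ |a^j|\le\rho\ \text{ for }3\le j\le D .
\]
Let $b$ be the difference of two distinct such matrices. Adding a multiple of the second column to the first does not change the determinant, and so
\[
1\le|\det b|\le|b^1+tK^{-1}b^2|\cdot|b^2|\cdot(2\rho)^{D-2}.
\]
This is \eqref{sep}.

For (ii) let $t=w\cdot\one$ and $s=\delta/\rho$. The map
\[ a\mapsto\bigl(s(a^1+tK^{-1}a^2),\,s^{-1}a^2,\,a^3,\dotsc,a^D\bigr) \]
is right multiplication by an element of $SL_D(\R)$. By \eqref{cover} the image of some $a\in\cO$ is within $\rho$ of the matrix
$\bigl(sK^{-1}(w-t\one/d),\,s^{-1}(\xi-\one/d),\,0,\dotsc,0\bigr)$.
Then $\ell_a\in\cL$, $|\xi_{\ell_a}-\xi|\le\delta$, and $|\ell_a(t)-w|\le K\rho^2/\delta$.
\end{proof}

Let $\cX$ be the collection of all sets $\cL$ with properties (i) and (ii). By \eqref{sep} they are uniformly discrete in $\mathbb L$. Both properties pass to limits in the Fell topology on closed subsets of $\mathbb L$, and both are preserved when all the lines are translated by a vector of $\R^d$. Thus $\cX$ is a nonempty compact metrizable space with a continuous action of $\R^d$. It therefore carries an invariant ergodic probability measure $\nu$. From now on $\cL$ is random with law $\nu$, and
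\[ \cL_W=\{\ell\in\cL:\xi_\ell\in W\},\qquad\Xi=\{\xi_\ell:\ell\in\cL_W\}. \]
Distinct lines have distinct directions by (i), and $\Xi$ is dense in $W$ by (ii).

For $\ell,\ell'\in\cL_W$ we have $|\xi_{\ell'}|\le1$ and $|t-t'|\le\sqrt d\,|\ell(t)-\ell'(t')|$. Hence $|\ell(t)-\ell'(t)|\le(1+\sqrt d\,)|\ell(t)-\ell'(t')|$, and \eqref{sep} gives
\be\label{sep2}
\dist(\ell,\ell')\ge\frac{cN}{|\xi_\ell-\xi_{\ell'}|}\qquad\text{for distinct }\ell,\ell'\in\cL_W .
\ee

\subsection{Channels}
The measure $\nu$ need not be mixing. To repair this we bend space slightly on all large scales. Let $\Pi_1,\dotsc,\Pi_d$ be independent rate one Poisson processes in $\R^d$, and put
\[ \zeta(x)=\bigl(\min\{1,\dist(x,\Pi_i)\}\bigr)_{i=1}^d . \]
This field is stationary, its restrictions to sets at distance greater than $2$ are independent, and $|\zeta(x)-\zeta(y)|\le\sqrt d\,\min\{1,|x-y|\}$. Take copies $\zeta^1,\zeta^2,\dotsc$ of $\zeta$ such that these copies, $\cL$ and $\eta$ are all independent. With $L_k=2^kN$ define
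\[
\Phi(x)=x+\sum_{k\ge1}\bigl(\zeta^k(x/L_k)-\zeta^k(0)\bigr),\qquad x\in\R^d .
\]
Since $\min\{1,u\}$ is bounded by both $u$ and $\sqrt u$, for $N\ge9d$ we have
\be\label{Phi}
|\Phi(x)-\Phi(y)-(x-y)|\le\min\bigl\{\sqrt d\,N^{-1}|x-y|,\ |x-y|^{1/2}\bigr\}.
\ee

Take $N$ so large that also $\sqrt d/N\le\frac14\min\{\xi_i:\xi\in W,\,1\le i\le d\}$. Then $\Phi$ is a homeomorphism of $\R^d$, and both $\Phi$ and $\Phi^{-1}$ are $2$-Lipschitz. For $\ell\in\cL_W$ and $s<s'$, \eqref{Phi} shows that
\[ \Phi^{-1}(\ell(s'))-\Phi^{-1}(\ell(s))\ge\tfrac12(s'-s)\,\xi_\ell . \]
Hence the coordinatewise integer part of $\Phi^{-1}(\ell(s))$, $s\in\R$, traces a bi-infinite path. If several coordinates jump simultaneously, the steps are taken in the order of their indices. We denote this path by $\gamma^\ell$ and call it the {\it channel} of $\ell$. Let $\Gamma$ be the union of the channels. Every vertex of $\gamma^\ell$ is within $\sqrt d$ of the curve $\Phi^{-1}(\ell)$, and so
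\be\label{close}
\dist(\Phi(z),\ell)\le2\sqrt d\qquad\text{for }z\in\gamma^\ell .
\ee

\begin{lemma}\label{lm:chan}
The following hold for all large $N$. Let $\ell,\ell'\in\cL_W$ be distinct, let $y\le z$ lie on $\gamma^\ell$, and put $t=|z-y|_1$.
\begin{enumerate}[{\rm(a)}]\itemsep=3pt
\item $|z-y-t\xi_\ell|\le C\sqrt t$.
\item $|\dist(\Phi(z),\ell')-\dist(\Phi(y),\ell')|\le C\bigl(1+t\,|\xi_\ell-\xi_{\ell'}|\bigr)$.
\item $\dist(\gamma^\ell,\gamma^{\ell'})\ge cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
We can assume $t\ge1$. By \eqref{close} there is a real $s$ such that
\be\label{incr}
|\Phi(z)-\Phi(y)-s\xi_\ell|\le4\sqrt d .
\ee
By \eqref{Phi}, $|z-y-s\xi_\ell|\le C\sqrt t$. The inner product with $\one$ gives $|t-s|\le C\sqrt t$, and (a) follows. In particular $|s|\le Ct$. The distance to $\ell'$ is invariant under translation by $s\xi_{\ell'}$, so (b) also follows from \eqref{incr}. Part (c) comes from \eqref{sep2}, \eqref{close} and the Lipschitz property of $\Phi$.
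\end{proof}

\subsection{Mixing}
For $y\in\Z^d$ define
\[ S_y\bigl((\zeta^k)_{k\ge1},\,\cL\bigr)=\bigl((\zeta^k(\,\cdot+y/L_k))_{k\ge1},\ \cL-\Phi(y)\bigr). \]
The shifted fields produce the deformation $x\mapsto\Phi(x+y)-\Phi(y)$. Consequently $S$ is an action of $\Z^d$, and $S_y$ translates each channel by $-y$ without changing its direction. By Fubini's theorem $S$ preserves the measure. In particular $\Gamma$ is stationary. Each channel has one vertex on each level, and so Lemma \ref{lm:chan}(c) implies
\be\label{dens}
0<\P(0\in\Gamma)\le CN^{1-d}.
\ee

\begin{lemma}\label{lm:mix}
The action $S$ is mixing.
\end{lemma}

\begin{proof}
It suffices to consider $F=f\cdot g(\cL)$ and $F'=f'\cdot g'(\cL)$, where $g,g'\in L^2(\nu)$ and $f,f'$ are bounded functions of the restrictions of $\zeta^1,\dotsc,\zeta^J$ to a bounded set. If $g'$ is constant, then $F$ and $F'\circ S_y$ are independent for large $|y|$. So we assume $\int g'\,d\nu=0$ and show that $\E[F\cdot F'\circ S_y]\to0$.

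By the spectral theorem there is a finite complex measure $\sigma$ on $\R^d$ such that
\[ \int g(\cL)\,g'(\cL-w)\,\nu(d\cL)=\int e^{\mathrm i\lambda\cdot w}\,\sigma(d\lambda)\qquad\text{for all }w\in\R^d . \]
Ergodicity gives $\sigma(\{0\})=0$. Let $\chi$ be the characteristic function of $\zeta(0)$. The coordinates of $\zeta(0)$ are independent and each has an absolutely continuous component, so $|\chi(\lambda)|<1$ for $\lambda\ne0$. Let $n(y)$ be the number of $k>J$ such that $|y|>2L_k$. Each of these $k$ contributes to $\Phi(y)$ the difference of two independent copies of $\zeta(0)$, independently of the other fields. Therefore
\begin{align*}
\bigl|\E[F\cdot F'\circ S_y]\bigr|
&=\Bigl|\int\E\bigl[f\cdot(f'\circ S_y)\,e^{\mathrm i\lambda\cdot\Phi(y)}\bigr]\,\sigma(d\lambda)\Bigr|\\
&\le\|f\|_\infty\|f'\|_\infty\int|\chi(\lambda)|^{2n(y)}\,|\sigma|(d\lambda).
\end{align*}
As $|y|\to\infty$ we have $n(y)\to\infty$, and the last integral vanishes by dominated convergence.
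\end{proof}

\section{Estimates for excursions from a channel}\label{sec:est}

The {\it tilt} of a line $\ell\in\cL_W$ is $p_\ell=\nabla\Lambda(\xi_\ell)$. Concavity and homogeneity give
\be\label{tilt1}
p_\ell\cdot\xi_\ell=\Lambda(\xi_\ell)\qquad\text{and}\qquad p_\ell\cdot y\ge\Lambda(y)\quad\text{for all }y\ge0 .
\ee
By \eqref{ass2} and Taylor's formula on the convex set $W$,
\be\label{tilt2}
(p_{\ell'}-p_\ell)\cdot\xi_\ell\ge c\,|\xi_\ell-\xi_{\ell'}|^2
\qquad\text{and}\qquad
|p_{\ell'}-p_\ell|\le C\,|\xi_\ell-\xi_{\ell'}| .
\ee

We first lower a few background weights so that \eqref{ass3} becomes a deterministic bound.

\begin{lemma}\label{lm:back}
There is a field $\bar\eta$, a shift-covariant local function of $\eta$ with values in a compact subset of $(0,\infty)$, such that $\P(\bar\eta_0\ne\eta_0)<\e/2$ and
\be\label{back}
\sum_{y\ge x:\,|y-x|_1=n}Z^{\bar\eta}_{x,y}\,e^{-p_\ell\cdot(y-x)}\le Ce^{-cn}
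\qquad\text{for all }x\in\Z^d,\ n\ge0,\ \ell\in\cL_W .
\ee
\end{lemma}

\begin{proof}
Fix $n_0$ such that the probability in \eqref{ass3} exceeds $1-\e/2$ and $(n_0+1)^de^{-mn_0}\le\frac12$. Put
\be\label{etabar}
\bar\eta_x=\eta_x\cdot\min\Bigl\{1,\ \min_{y\ge x:\,|y-x|_1=n_0}e^{\Lambda(y-x)-mn_0}\big/Z^\eta_{x,y}\Bigr\}.
\ee
Since $\bar\eta\le\eta$, for $|y-x|_1=n_0$ we have
$Z^{\bar\eta}_{x,y}\le(\bar\eta_x/\eta_x)Z^\eta_{x,y}\le e^{\Lambda(y-x)-mn_0}$.
By \eqref{tilt1} the sum in \eqref{back} is at most $\frac12$ when $n=n_0$. Its supremum over $x$ is submultiplicative in $n$ and bounded for $n<n_0$. This proves \eqref{back}.
\end{proof}

For the rest of the section fix a realization of $\bar\eta$ and the channels. Let
\[ M=\max\{e^{\nabla\Lambda(\xi)\cdot\evec_i}:\xi\in W,\ 1\le i\le d\}, \]
and let $\cY$ be the set of weight configurations that equal $\bar\eta$ off $\Gamma$ and take values in $[0,M]$ on $\Gamma$. For $Y\in\cY$ and $\ell\in\cL_W$, the {\it $\ell$-weight} of a path is
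\[ w_\ell(x_{k:l})=e^{-p_\ell\cdot(x_l-x_k)}\prod_{i=k}^{l-1}Y_{x_i}. \]
It is multiplicative under concatenation. The {\it reduced} weight $w^\circ_\ell(x_{k:l})$ is the same expression without the first factor $Y_{x_k}$.

An {\it excursion} from $z\in\gamma^\ell$ is a path of positive length that starts at $z$, ends on $\gamma^\ell$, and has no interior vertex on $\gamma^\ell$. It is {\it far} if it meets another channel, and {\it near} otherwise. Set
\be\label{A}
A_z(Y)=\sum_{\pi\text{ excursion from }z}w^\circ_\ell(\pi),\qquad z\in\gamma^\ell .
\ee
This depends only on the weights at levels strictly above that of $z$. One step along the channel is an excursion, and so
\be\label{Alow}
A_z(Y)\ge1/M .
\ee

\begin{definition}
A configuration $Y\in\cY$ is {\it subbalanced} if $Y_zA_z(Y)\le1$ for all $z\in\Gamma$, with the convention $0\cdot\infty=0$. It is {\it balanced} if $Y_zA_z(Y)=1$ for all $z\in\Gamma$.
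\end{definition}

Our goal is to show that far excursions are negligible for every subbalanced $Y$. They will be cut into two kinds of pieces, which the next lemma bounds.

\begin{lemma}\label{lm:pieces}
Let $Y$ be subbalanced and $\ell_0,\ell\in\cL_W$.
\begin{enumerate}[{\rm(a)}]\itemsep=3pt
\item The paths of length $h\ge1$ from a given vertex that have no interior vertex in $\Gamma$ have total reduced $\ell_0$-weight at most $Ce^{-ch}$.
\item Let $y\le z$ lie on $\gamma^\ell$. With $t=|z-y|_1$ and $\delta=|\xi_\ell-\xi_{\ell_0}|$,
\[ Z_{y,z}\,e^{-p_{\ell_0}\cdot(z-y)}\le Ce^{-c\delta^2t}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply \eqref{back} after the first step.

For (b), let $P(u,v)$ be the total $\ell$-weight of the excursions from $u\in\gamma^\ell$ to $v\in\gamma^\ell$. This kernel is substochastic because $Y$ is subbalanced, and it strictly increases the level. Decomposing a path at its visits to $\gamma^\ell$ gives
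\[ Z_{y,z}\,e^{-p_\ell\cdot(z-y)}=\sum_{k\ge0}P^k(y,z). \]
The right side is the probability that the killed Markov chain started at $y$ visits $z$, so it is at most $1$. By \eqref{tilt2} and Lemma \ref{lm:chan}(a),
\[ (p_{\ell_0}-p_\ell)\cdot(z-y)\ge c\delta^2t-C\delta\sqrt t\ge\tfrac12c\delta^2t-C' . \qedhere \]
\end{proof}

Part (b) covers {\it all} paths from $y$ to $z$, whichever channels they visit in between. This allows a last-exit decomposition.

Let $\pi$ be a far excursion from $z_0\in\gamma^{\ell_0}$. Given $z_{i-1}$, let $y_i$ be the next vertex of $\pi$ in $\Gamma$, and let $\ell_i$ be its line. If $\ell_i=\ell_0$, then $y_i$ is the end of $\pi$ and we stop. Otherwise let $z_i$ be the last vertex of $\pi$ on $\gamma^{\ell_i}$. The result is the {\it itinerary}
\[ z_0,\ (y_1,z_1),\ \dotsc,\ (y_k,z_k),\ y_{k+1} \]
of $\pi$. Here $k\ge1$, the lines $\ell_0,\dotsc,\ell_k$ are distinct, and $\ell_{k+1}=\ell_0$. Put
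\[ t_i=|z_i-y_i|_1,\qquad h_i=|y_{i+1}-z_i|_1,\qquad\delta_i=|\xi_{\ell_i}-\xi_{\ell_0}| . \]
Then $0<\delta_i<2$ for $1\le i\le k$, and $h_i\ge cN$ for $0\le i\le k$ by Lemma \ref{lm:chan}(c). The {\it cost} of the itinerary is
\[ \cC=\sum_{i=1}^k\delta_i^2t_i+\sum_{i=0}^kh_i . \]

Summing Lemma \ref{lm:pieces}(b) over $t_i$ produces a factor $\delta_i^{-2}$, and $\delta_i$ can be arbitrarily small. The next lemma shows that a small fraction of the cost pays for all these factors.

\begin{lemma}\label{lm:hardy}
Every itinerary satisfies
\[ \sum_{i=1}^k\log\frac2{\delta_i}\le\frac CN\,\cC . \]
\end{lemma}

\begin{proof}
For $0<a<2$ let $n(a)$ be the number of $i\in\{1,\dotsc,k\}$ with $\delta_i\le a$. Suppose $n(a)\ge1$. The set $\{0\le i\le k+1:\delta_i\le a\}$ contains $0$ and $k+1$. Let $i<j$ be consecutive elements of it. Then $(i,j)\ne(0,k+1)$, and so $\ell_i\ne\ell_j$. Their directions differ by at most $2a$, so \eqref{sep2} gives $\dist(\ell_i,\ell_j)\ge cN/a$.

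Follow the function $f(x)=\dist(\Phi(x),\ell_i)$ from $z_i$ to $y_j$. By \eqref{close},
\[ f(y_j)-f(z_i)\ge cN/a-4\sqrt d . \]
From $z_r$ to $y_{r+1}$ it changes by at most $2h_r$. For $i<r<j$ we have $\delta_i\le a<\delta_r$, and hence $|\xi_{\ell_r}-\xi_{\ell_i}|\le2\delta_r$. By Lemma \ref{lm:chan}(b), $f$ changes by at most $C(1+\delta_rt_r)$ from $y_r$ to $z_r$. Since $h_r\ge1$, the additive constants can be absorbed, and we get
\[ \frac Na\le C\Bigl(\,\sum_{i<r<j}\delta_rt_r+\sum_{i\le r<j}h_r\Bigr). \]
There are $n(a)+1$ consecutive pairs $(i,j)$. Adding over them gives
\[ \frac{n(a)}a\le\frac CN\Bigl(\,\sum_{r:\,\delta_r>a}\delta_rt_r+\sum_{r=0}^kh_r\Bigr), \]
which is also true when $n(a)=0$. Integrate over $a\in(0,2)$. The left side becomes $\sum_i\log(2/\delta_i)$, and the expression in parentheses becomes $\sum_r\delta_r^2t_r+2\sum_rh_r$.
\end{proof}

We combine the lemmas into the main estimate.

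\begin{theorem}\label{thm:far}
For each $b\ge1$ there are finite constants $C_b$ and $N_0(b)$ such that, for $N\ge N_0(b)$, every subbalanced $Y$, and every $\ell\in\cL_W$ and $z\in\gamma^\ell$, the excursions from $z$ satisfy
\be\label{far}
\sum_{\pi\text{ near}}|\pi|^b\,w^\circ_\ell(\pi)\le C_b
\qquad\text{and}\qquad
\sum_{\pi\text{ far}}|\pi|^b\,w^\circ_\ell(\pi)\le C_b\,e^{-cN}.
\ee
\end{theorem}

\begin{proof}
The first bound is immediate from Lemma \ref{lm:pieces}(a). For the second take $(\ell_0,z_0)=(\ell,z)$. By Lemma \ref{lm:pieces} and the bound $Y_{z_i}\le M$, there is $c_1>0$ such that the far excursions with a given itinerary have total reduced weight at most $C^{k+1}e^{-2c_1\cC}$. By Lemma \ref{lm:hardy}, once $N$ is large,
\[ e^{-c_1\cC}\le\prod_{i=1}^k(\delta_i/2)^{c_1N/C}\le\prod_{i=1}^k\delta_i^{\,2b+2}. \]
The length of these excursions is $\sum t_i+\sum h_i\le\prod(1+t_i)\prod(1+h_i)$. So the itinerary contributes to the second sum in \eqref{far} at most
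\[
C^{k+1}\prod_{i=1}^k\Bigl[\delta_i^{\,2b+2}(1+t_i)^be^{-c_1\delta_i^2t_i}\Bigr]\;\prod_{i=0}^k\Bigl[(1+h_i)^be^{-c_1h_i}\Bigr].
\]

The vertex $y_i$ determines $\ell_i$ and $\delta_i$, and then $t_i$ determines $z_i$. Sum over $y_{k+1},t_k,y_k,\dotsc,t_1,y_1$ in this order, using the bounds
\[
\sup_{0<\delta<2}\;\sum_{t\ge0}\delta^{2b+2}(1+t)^be^{-c_1\delta^2t}\le C_b
\]
and
\[
\sum_{x\in\Z^d_{\ge0}:\,|x|_1\ge cN}(1+|x|_1)^be^{-c_1|x|_1}\le C_b\,e^{-c_2N}.
\]
After enlarging $C_b$, the total is at most $\sum_{k\ge1}(C_be^{-c_2N})^{k+1}$. This gives the second bound in \eqref{far} for large $N$.
\end{proof}

\section{Proof of the main theorem}\label{sec:pf}

Throughout this section $N\ge N_0(q+2)$ is large. We first tune the weights on the channels and then build the Gibbs measures. Both steps take place in a fixed realization of $\bar\eta$ and the channels.

\begin{lemma}\label{lm:bal}
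There is exactly one balanced $Y\in\cY$. It satisfies $c\le Y_z\le M$ on $\Gamma$, and it is a measurable, shift-covariant function of $(\eta,(\zeta^k)_{k\ge1},\cL)$.
\end{lemma}

\begin{proof}
{\it Existence.} For $n\ge1$ define $Y^n\in\cY$ as follows. Put $Y^n_z=0$ at the vertices of $\Gamma$ above level $n$. Then put $Y^n_z=1/A_z(Y^n)$ at the vertices of $\Gamma$ on levels $n,n-1,\dotsc$ in turn. This is a legitimate recursion because $A_z$ involves only higher levels. Each $A_z(Y^n)$ is finite by Lemma \ref{lm:pieces}(a), whose proof does not involve the weights on $\Gamma$, since an excursion of positive weight has no interior vertex in $\Gamma$ above level $n$. By \eqref{Alow}, $Y^n_z\le M$. Thus $Y^n$ is subbalanced.

Let $Y$ be the pointwise limit of a subsequence. The excursions of length at most $r$ contribute to \eqref{A} a polynomial in finitely many weights. By \eqref{far} the others contribute at most $C/r$ to $A_z(Y^n)$, uniformly in $n$. Hence $A_z(Y^n)\to A_z(Y)$ along the subsequence, and $Y$ is balanced. Every balanced configuration has $Y_z=1/A_z(Y)\ge c$ by \eqref{far}.

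\smallskip
{\it Uniqueness.} Let $Y$ and $Y'$ be balanced, and put $\Delta=\sup_{z\in\Gamma}|\log(Y'_z/Y_z)|<\infty$. By H\"older's inequality $Y^{(s)}=Y^{1-s}(Y')^s$ is subbalanced for $0\le s\le1$. Under $Y^{(s)}$ the reduced weight of a near excursion does not depend on $s$, and that of a far excursion $\pi$ has logarithmic derivative at most $\Delta|\pi|$ in absolute value. Integrating in $s$ and applying \eqref{far} gives $|A_z(Y')-A_z(Y)|\le Ce^{-cN}\Delta$. By \eqref{Alow},
\[ |\log(Y'_z/Y_z)|=|\log A_z(Y')-\log A_z(Y)|\le MCe^{-cN}\Delta . \]
For large $N$ this forces $\Delta=0$.

Uniqueness implies that the whole sequence $Y^n$ converges, so $Y$ is measurable. It also implies covariance, because the balance equations are preserved by translations.
\end{proof}

\begin{lemma}\label{lm:mu}
Let $Y$ be balanced, $\ell\in\cL_W$, and $\gamma=\gamma^\ell$. Then
\be\label{Zline}
c\le Z_{\gamma_k,\gamma_n}\,e^{-p_\ell\cdot(\gamma_n-\gamma_k)}\le1\qquad\text{for all }k\le n,
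\ee
and there is a bi-infinite Gibbs measure $\mu$ such that for all $n\in\Z$,
\be\label{loc}
\mu(X_n=\gamma_n)\ge c\qquad\text{and}\qquad E^\mu\bigl[\,|X_n-\gamma_n|_1^{\,q}\,\bigr]\le C .
\ee
\end{lemma}

\begin{proof}
Since $Y$ is balanced, $w_\ell$ is a probability distribution on the excursions from each $z\in\gamma$. Start at $\gamma_k$, sample an excursion, sample another from its endpoint, and continue. Let $\mu_k$ be the law of the resulting semi-infinite path.

Let $\varphi(x)$ be the total $\ell$-weight of the paths from $x$ stopped on first reaching $\gamma$, with $\varphi=1$ on $\gamma$. Summing over the ways to complete the current excursion gives
\be\label{muk}
\mu_k(X_{k:n}=x_{k:n})=w_\ell(x_{k:n})\,\varphi(x_n)
\ee
for every path $x_{k:n}$ from $\gamma_k$. The tilt in $w_\ell$ depends only on the endpoints. Therefore $\mu_k$ satisfies \eqref{gibbs} for all finite paths that lie on or above level $k$.

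Fix $n\ge k$ and let $n-J$ be the last level, up to and including $n$, at which the path is on $\gamma$. If $J=j\ge1$, the path makes an excursion of length greater than $j$ from $\gamma_{n-j}$. By \eqref{far} with $b=q+2$,
\be\label{J}
\mu_k(J=j)\le Cj^{-q-2}.
\ee
Since $|X_n-\gamma_n|_1\le2J$, the second bound of \eqref{loc} holds for $\mu_k$.

By \eqref{J} there is a constant $r$ such that, with probability at least $\frac12$, the path visits $\gamma$ at a level in $[n-r,n]$. From the first such visit it follows $\gamma$ up to level $n$ with conditional probability at least $(c/M)^r$, by the lower bound in Lemma \ref{lm:bal}. So the first bound of \eqref{loc} holds for $\mu_k$. By \eqref{muk} the middle member of \eqref{Zline} equals $\mu_k(X_n=\gamma_n)$, and \eqref{Zline} follows.

These bounds are uniform in $k$, so the finite-dimensional distributions of $\mu_k$ are tight as $k\to-\infty$. A subsequence converges to a probability measure $\mu$ on bi-infinite paths. Both \eqref{gibbs} and \eqref{loc} pass to the limit.
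\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y$ be the balanced configuration. Its values lie in a deterministic compact subset of $(0,\infty)$ by Lemmas \ref{lm:back} and \ref{lm:bal}. The pair $(\eta,Y)$ is a factor of the product of two mixing systems by Lemmas \ref{lm:mix} and \ref{lm:bal}, so it is mixing. By Lemma \ref{lm:back} and \eqref{dens}, for large $N$,
\[ \P(Y_0\ne\eta_0)\le\e/2+CN^{1-d}<\e . \]

For $\xi=\xi_\ell\in\Xi$ let $\gamma^\xi=\gamma^\ell$, and let $\mu^\xi$ be given by Lemma \ref{lm:mu}. Then (b) holds. Since $q\ge2$, \eqref{loc} and the Borel--Cantelli lemma give $|X_n-\gamma^\xi_n|_1=o(|n|)$ $\mu^\xi$-almost surely. By Lemma \ref{lm:chan}(a), $\gamma^\xi_n/n\to\xi$ as $n\to\pm\infty$. This proves (a).

For (c), let $x_n/n\to\xi\in W$ and fix $0<s<\frac14$. Choose $\xi'\in\Xi$ so that $(1-s)\xi'_i<\xi_i<(1+s)\xi'_i$ for all $i$. Write $\gamma=\gamma^{\xi'}$ and $k=\lfloor sn\rfloor$. For large $n$,
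\[ \gamma_{-k}\le0\le\gamma_k\le\gamma_{n-k}\le x_n\le\gamma_{n+k}. \]
The weights are bounded, so $|\log Z_{x,y}|\le C|y-x|_1$ for $x\le y$. Superadditivity then gives, for large $n$,
\[ \log Z_{\gamma_k,\gamma_{n-k}}-Csn\le\log Z_{0,x_n}\le\log Z_{\gamma_{-k},\gamma_{n+k}}+Csn . \]
By \eqref{Zline} and \eqref{tilt1}, every limit point of $n^{-1}\log Z_{0,x_n}$ is within $Cs$ of $\Lambda(\xi')$. As $s\to0$ we have $\xi'\to\xi$, and (c) follows.

Finally fix $\xi\in W$. At most one channel has direction $\xi$. Hence the events that $x$ lies on a channel of direction $\xi$ are disjoint as $x$ ranges over level $0$. They have equal probabilities, which must be zero. Thus $\P(\xi\in\Xi)=0$. The last claim of the theorem is the lower bound in \eqref{dens}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
It is enough to treat $d=3$. For larger $d$, place independent copies of the three-dimensional environment on the translates of $\Z^3\times\{0\}^{d-3}$. The resulting field is mixing. A path between two points of one translate stays in it, so Gibbs measures on a translate are Gibbs measures on $\Z^d$.

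Let $d=3$ and fix a window $W$. We apply the construction with $\eta\equiv1$ and $\Lambda(y)=H(y)+m|y|_1$, where $H$ is given by \eqref{H} and $m>0$ is chosen below. Then \eqref{etabar} gives $\bar\eta\equiv1$. It remains to arrange that $(1+\e)^{-1}\le A_z(Y)\le1$ on $\Gamma$.

For a line $\ell$ of direction $\xi$ we have $e^{-p_\ell\cdot\evec_i}=e^{-m}\xi_i$. So the reduced weight of a near excursion $\pi$ is $e^{-m|\pi|}$ times its probability under the random walk that takes the step $\evec_i$ with probability $\xi_i$. By \eqref{far},
\be\label{Aup}
A_z(Y)\le e^{-m}+Ce^{-cN}.
\ee

If $y\le z$ lie on $\gamma^\ell$ and $t=|z-y|_1\le N$, then \eqref{incr} and the first bound in \eqref{Phi} give $|z-y-t\xi|\le C_0$ with an absolute constant $C_0$. By Lemma \ref{lm:rw} there is $T$, depending only on $W$ and $\e$, such that for $N\ge T$ the walk started at any $z\in\gamma^\ell$ returns to $\gamma^\ell$ within $T$ steps with probability at least $(1+\e)^{-1/2}$. Choose $m$ so that $e^{-mT}\ge(1+\e)^{-1/2}$.

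Now take $N$ large. By Lemma \ref{lm:chan}(c) all excursions of length at most $T$ are near, and so $A_z(Y)\ge(1+\e)^{-1}$. By \eqref{Aup}, $A_z(Y)\le1$.
\end{proof}

\begin{remark}
The window was kept away from the boundary of $\cU$ so that the deformed lines are increasing curves. If ergodicity is enough, take $\Phi$ to be the identity, $W=\cU$, and for instance $\Lambda(y)=K|y|_1-|y|^2/|y|_1$ with $K$ large. Then \eqref{tilt1} and \eqref{tilt2} hold on the whole simplex, and the arguments above, apart from Lemma \ref{lm:mix}, apply with part (c) restricted to $\ri\cU$. An ergodic component of the result is a bounded environment with bi-infinite polymers in a dense subset of $\cU$, whose free energy is real-analytic and strictly concave on all of $\ri\cU$.
\end{remark}

\section{Independent weights and unbounded steps}\label{sec:iid}

In this section only, paths live in $\Z^2$, are indexed by their first coordinate, and take steps $(1,a)$ with $a$ in a set $B=\{a_1<a_2<\dotsb\}$ of positive integers. Two vertices are joined by finitely many paths, so \eqref{Z} and \eqref{gibbs} make sense. The mechanism below is much simpler than that of Theorem \ref{thm:main}. Infinitely many steps give access to infinitely many independent regions, and the paths it produces have infinite speed.

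\begin{theorem}\label{thm:iid}
Assume $a_{k+1}/a_k\to\infty$. Let the weights be i.i.d.\ and positive, with $\P(Y_0<s)>0$ for all $s>0$, as is the case for inverse-gamma weights. Then almost surely there is a bi-infinite Gibbs measure under which no two steps of the path are equal.
\end{theorem}

\begin{proof}
For a finite set $V\subset\Z^2$ and either sign, the translates $V\pm(1,a_k)$ are disjoint for large $k$. So almost surely, for all $V$, all $s>0$ and both signs, there are infinitely many $k$ such that $Y<s$ on $V\pm(1,a_k)$. We work on this event.

Starting from $u_0=v_0=0$, we construct $u_n$ and $v_n$ so that the paths between them are exactly the orderings of $n$ distinct steps $(1,b_1),\dotsc,(1,b_n)$. Suppose this has been done for $n$, and let $V_n$ be the set of vertices on these paths. Let $b=a_k$, with $k$ so large that
\[ b>b_1+\dotsb+b_n,\qquad b>(n+1)a_{k-1},\qquad a_{k+1}>2b . \]
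Any $n+1$ elements of $B$, repetitions allowed, with sum $b+b_1+\dotsb+b_n$ must then include $b$. By the induction hypothesis the others are $b_1,\dotsc,b_n$. Put $b_{n+1}=b$ and
\[
(u_{n+1},v_{n+1})=\begin{cases}(u_n,\ v_n+(1,b)),&n\text{ even,}\\ (u_n-(1,b),\ v_n),&n\text{ odd.}\end{cases}
\]
Let $V'=V_n+(1,b)$ for even $n$ and $V'=V_n-(1,b)$ for odd $n$. The new paths lie in $V_n\cup V'$. Those that pass through both $u_n$ and $v_n$ have all their interior vertices in $V_n$, and each of the others has an interior vertex in $V'$. Choose $k$ so that the weights on $V'$ are small enough to give the latter paths $Q_{u_{n+1},v_{n+1}}$-probability at most $2^{-n}$.

The marginal of $Q_{u_{n+1},v_{n+1}}$ on the previous time interval is then within $2^{-n}$ of $Q_{u_n,v_n}$ in total variation. The time intervals increase to $\Z$, so the marginals on each finite interval converge in total variation. The limit is a probability measure on bi-infinite paths with distinct steps, and it satisfies \eqref{gibbs}.
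\end{proof}

All competing paths in this proof use the same steps. The conclusion is therefore unchanged if the steps are given a priori probabilities, however fast these decay.

\appendix

\section{Lattices of matrices}\label{app:lat}

The following fact is classical. We include an explicit example for the case $D=2$, which is the one needed for $\Z^3$.

\begin{lemma}\label{lm:lat}
For each $D\ge2$ there is a lattice $\cO$ of full rank in the space $M_D(\R)$ of real $D\times D$ matrices such that $|\det a|\ge1$ for all nonzero $a\in\cO$.
\end{lemma}

\begin{proof}
For $D=2$ take the matrices
\[
\begin{pmatrix}u+v\sqrt2&x+y\sqrt2\\[2pt]3(x-y\sqrt2\,)&u-v\sqrt2\end{pmatrix},\qquad u,v,x,y\in\Z .
\]
They form a lattice of rank $4$, and the determinant is the integer $u^2-2v^2-3(x^2-2y^2)$. Suppose it vanishes. Since $2$ is not a square modulo $3$, both $u$ and $v$ are divisible by $3$. Then $3$ divides $x^2-2y^2$, and hence also $x$ and $y$. By descent all four integers are zero.

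For general $D$, the Albert--Brauer--Hasse--Noether classification \cite[\S32]{Rei} gives a central division algebra $\mathcal A$ of dimension $D^2$ over $\mathbb Q$ with $\mathcal A\otimes\R\cong M_D(\R)$. One prescribes the local invariants $1/D$ and $-1/D$ at two finite primes and $0$ at all other places. An order $\cO$ in $\mathcal A$ is a lattice of full rank in $\mathcal A\otimes\R$. The determinant restricts to the reduced norm, which is an integer on $\cO$ and vanishes only at $0$ \cite[\S\S9--10]{Rei}.
\end{proof}

\section{Return of a random walk to a path}\label{app:rw}

In this appendix $d=3$, and the {\it $\xi$-walk} takes the step $\evec_i$ with probability $\xi_i$. The lemma is a uniform version of the recurrence of planar random walk.

\begin{lemma}\label{lm:rw}
Let $W\subset\ri\cU$ be compact, $C_0<\infty$, and $\alpha<1$. There is $T<\infty$ with the following property. If $\xi\in W$ and a path $\gamma_{0:T}$ satisfies $|\gamma_j-\gamma_i-(j-i)\xi|\le C_0$ for $0\le i\le j\le T$, then the $\xi$-walk started at $\gamma_0$ meets $\gamma_{1:T}$ with probability at least $\alpha$.
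\end{lemma}

\begin{proof}
Let $u(i,j)$ be the probability that the walk from $\gamma_i$ visits $\gamma_j$. This is a multinomial probability. With $\beta=(2\pi)^{-1}(\xi_1\xi_2\xi_3)^{-1/2}$, Stirling's formula gives $u(i,j)=(\beta+o(1))/(j-i)$ as $j-i\to\infty$, uniformly in $\xi$ and $\gamma$. Put $G_i=\sum_{j=i}^Tu(i,j)$. As $T\to\infty$, again uniformly,
\[ G_0=(\beta+o(1))\log T\qquad\text{and}\qquad\max_{1\le i\le T}G_i\le(\beta+o(1))\log T . \]
Let $f_i$ be the probability that the first meeting with $\gamma_{1:T}$ occurs at $\gamma_i$. Then
\[ G_0-1=\sum_{i=1}^Tf_iG_i\le\Bigl(\sum_{i=1}^Tf_i\Bigr)\max_{1\le i\le T}G_i , \]
and so $\sum_if_i\to1$ uniformly.
\end{proof}

\end{document}
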